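\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title{On the ellipticity of long Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a long $\C^n$, that is, an increasing union of domains biholomorphic
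to $\C^n$. Such a manifold is always Oka. We prove that $X$ is elliptic in the
sense of Gromov as soon as each of these domains is rationally convex in the
next one, which covers the non-Stein examples of Wold and of Boc Thaler and
Forstneri\v c. On the other hand, for every $n\geq3$ we construct a long $\C^n$
which is neither elliptic nor subelliptic. A non-elliptic long $\C^2$ exists if
and only if some Fatou--Bieberbach domain in $\C^2$ is not rationally convex.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=\bigcup_{j\geq1}X_j$ be a long $\C^n$, i.e.\ a complex manifold exhausted
by domains $X_1\subset X_2\subset\cdots$ which are all biholomorphic to $\C^n$.
Wold has shown in~\cite{W2} that $X$ need not be Stein, and Boc Thaler and
Forstneri\v c have shown in~\cite{BF} that all plurisubharmonic functions on $X$
may be constant. Nevertheless $X$ is an Oka manifold, because the Oka property
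passes to increasing unions. The question is then whether $X$ has the geometric
property from which Gromov derived the Oka principle in~\cite{Gr2}, namely
whether it is \emph{elliptic}.

An Oka manifold is elliptic if it is Stein (\cite{Gr2}), if it is projective
(\cite{FL}) and, more generally, if it is weakly pseudoconvex and carries a
positive line bundle (\cite{KM}). None of these results applies to the examples
of~\cite{BF}. The first Oka manifolds which are not elliptic were found by
Kusakabe in~\cite{Ku1}, using the extension theorem of~\cite{ASW}. Further
examples are given in~\cite{Ku2}, and compact ones of algebraic dimension zero
in~\cite{KM}. All the examples known to us are compact manifolds or
non-pseudoconvex domains, and so cannot be exhausted by Stein domains. As far as
we know, ellipticity had not been decided for any non-Stein long $\C^n$.

We show here that both cases occur.

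\begin{thm*}
Let $n\geq2$.
\begin{enumerate}
\item Let $X=\bigcup_jX_j$ be a long $\C^n$. If $X_j$ is rationally convex in
$X_{j+1}$ for every $j$, then $X$ is elliptic.
\item If $n\geq3$, there is a long $\C^n$ on which no finite family of local
sprays dominates at any point. In particular, it is neither elliptic nor
subelliptic.
\item Every long $\C^2$ is elliptic if and only if every Fatou--Bieberbach
domain in $\C^2$ is rationally convex.
\end{enumerate}
\end{thm*}

Thus ellipticity and subellipticity, unlike the Oka property, do not pass to
increasing unions, even of Euclidean spaces. We do not know whether the two
equivalent statements in~(3) are true.

The first section collects what we need about sprays, hulls and rigid geometric
structures. Part~(1) is proved in the second. In the third section we show that
a dominating family of sprays defines a rigid geometric structure, and we use a
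theorem of Dumitrescu (\cite{Du}) to deduce that a simply connected manifold
with such a family contains a complex hypersurface. In the last section we
obtain a Fatou--Bieberbach domain which is not rationally convex from the affine
quadric ${\rm SL}(2,\C)/\C^*$, and we iterate it in the manner of~\cite{W2}
and~\cite{BF} so as to violate this necessary condition.

\section{Sprays, hulls and geometric structures}

In this section we fix our terminology and state the results which will be used
without proof. General references are~\cite{Fo}, \cite{St} and~\cite{Gr1}.
Manifolds are connected and of positive dimension, $\Delta$ is the unit disc,
and a \emph{hypersurface} is a non-empty closed analytic subset of pure
codimension one.

\begin{defn}
A \emph{local spray} on a complex manifold $X$ consists of a holomorphic vector
bundle $E\to X$ and a holomorphic map $s$ from a neighbourhood of the zero
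section to $X$ such that $s(0_x)=x$ for all $x$. It is a \emph{spray} if $s$ is
defined on all of $E$. A finite family $(E^i,s^i)$ of local sprays
\emph{dominates at $x$} if the subspaces $W^i_x:=ds^i_{0_x}(E^i_x)$ span $T_xX$.
The manifold is \emph{elliptic} (resp.\ \emph{subelliptic}) if it has a spray
(resp.\ a finite family of sprays) which dominates at every point.
\end{defn}

The \emph{rational hull} $R(K)$ of a compact set $K\subset\C^n$ is the set of
points $y$ such that every polynomial vanishing at $y$ has a zero on $K$. It is
compact. By Taylor approximation we may replace polynomials by entire functions
in this definition. Since every hypersurface in $\C^n$ is the zero set of an
entire function, we see that
\begin{equation}\label{Eqn:Hull}
\text{every hypersurface in $\C^n$ which meets $R(K)$ meets $K$.}
\end{equation}
A domain $\Omega\subset\C^n$ is \emph{rationally convex} if $R(K)\subset\Omega$
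for every compact $K\subset\Omega$. This notion is invariant under $\Aut(\C^n)$.
A \emph{Fatou--Bieberbach domain} is the image of an injective holomorphic map
$\C^n\to\C^n$.

\begin{thm}[Oka--Weil, see~\cite{St}]\label{Thm:OkaWeil}
Let $K\subset\C^n$ be compact. A function holomorphic near the polynomial hull
of $K$ is a uniform limit of polynomials on this hull. A function holomorphic
near $R(K)$ is a uniform limit on $R(K)$ of quotients $P/q$ of polynomials, where
$q$ has no zero on $R(K)$.
\end{thm}

\begin{thm}[\cite{AL}, \cite{FR}]\label{Thm:AL}
Let $n\geq2$, let $K\subset\C^n$ be compact, and let $\Phi_t$, $t\in[0,1]$, be a
smooth isotopy of injective holomorphic maps from a neighbourhood of $K$ to
$\C^n$ with $\Phi_0=\id$. If every $\Phi_t(K)$ is polynomially convex, then
$\Phi_1$ is a uniform limit on $K$ of automorphisms of $\C^n$.
\end{thm}

The next statement is a special case of Theorem~1.1 of Forstneri\v c and Wold.

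\begin{thm}[\cite{FW}]\label{Thm:Tube}
Let $Q\subset\C^n$ be a closed complex submanifold with $\dim Q<n$. Then the
total space of the normal bundle of $Q$ is biholomorphic to a domain in $\C^n$.
\end{thm}

Let $D^r$ be the algebraic group of $r$--jets of germs of biholomorphisms of
$(\C^n,0)$, and let $Z$ be a smooth quasi-projective variety with an algebraic
action of $D^r$. A \emph{holomorphic geometric structure of order $r$} on an
$n$--dimensional manifold $M$ is a holomorphic section $\varphi$ of the bundle
with fibre $Z$ associated with the principal $D^r$--bundle of $r$--frames of $M$.
For $k\geq0$ let $\Is^{r+k}_x$ be the group of $(r+k)$--jets at $x$ of local
biholomorphisms which fix $x$ and preserve the $k$--jet of $\varphi$ at $x$. The
structure is \emph{rigid} if there is $k\geq1$ such that
$\Is^{r+k}_x\to\Is^{r+k-1}_x$ is injective for all $x\in M$. A \emph{Killing
field} is a holomorphic vector field whose local flow preserves $\varphi$.

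\begin{thm}\label{Thm:Rigid}
Let $M$ be a complex manifold, not necessarily compact, with a rigid holomorphic
geometric structure.
\begin{enumerate}
\item If all meromorphic functions on $M$ are constant, then the germs of
Killing fields span the tangent space at every point of a dense open set.
\item If $M$ is simply connected, then every germ of a Killing field extends to
$M$.
\end{enumerate}
\end{thm}

The first part is Dumitrescu's version of Gromov's open-dense orbit theorem
(Theorem~2.1 and Corollary~2.2 in~\cite{Du}). The second is due to Amores and
Gromov (\cite{Am}, \cite{Gr1}).

We close with a standard fact, of which we include a short proof.

\begin{lem}\label{Lem:Disc}
Let $\delta\colon\C\to\C^n$ be a polynomial map two of whose components have
positive coprime degrees. Then $\delta(t\cD)$ is polynomially convex for every
$t>0$.
\end{lem}

\begin{proof}
Let $A\subset\C[\zeta]$ be the algebra generated by the components of $\delta$.
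Then $\C[\zeta]$ is a finite $A$--module. The degree of $\C(\zeta)$ over the
field of fractions of $A$ divides two coprime numbers, so it equals $1$. Hence
there is a non-zero polynomial $c$ with $c\,\C[\zeta]\subset A$.

The polynomial hull of $\delta(t\cD)$ lies in the algebraic curve $\delta(\C)$.
The elements $c\,\zeta^m$ of $A$ show that it does not contain $\delta(\zeta_0)$
if $\abs{\zeta_0}>t$ and $c(\zeta_0)\neq0$. So the hull is the union of
$\delta(t\cD)$ and a finite set disjoint from it. Theorem~\ref{Thm:OkaWeil},
applied to the characteristic function of this finite set, shows that the set is
empty.
\end{proof}

\section{A condition under which a long $\C^n$ is elliptic}

We pass from $X_j$ to $X_{j+1}$ by rational approximation and absorb the poles
into a line bundle. The latter device is the one by which Gromov extends
algebraic sprays across a divisor (\S3.5 in~\cite{Gr2}). Put $N:=2n$.

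\begin{prop}\label{Prop:Step}
Let $\Omega\subset\C^n$ be a rationally convex domain and let
$s\colon\Omega\times\C^N\to\C^n$ be holomorphic with $s(x,0)=x$. Let
$B\subset\Omega$ be compact and let $\rho,\varepsilon>0$. Then there are a
polynomial $q$ without zeros on $B$ and an everywhere dominating spray
$s'\colon\C^n\times\C^N\to\C^n$ such that
\begin{equation*}
\bigl|s'\bigl(x,t/q(x)\bigr)-s(x,t)\bigr|<\varepsilon
\qquad\text{for $x\in B$ and $\abs{t}\leq\rho$.}
\end{equation*}
\end{prop}

\begin{proof}
We expand $s(x,t)=x+\sum_{\abs{\alpha}\geq1}a_\alpha(x)t^\alpha$ with holomorphic
maps $a_\alpha\colon\Omega\to\C^n$. The series converges uniformly for $x\in B$
and $\abs{t}\leq\rho$, so we may truncate it at some degree $d$. Since
$R(B)\subset\Omega$, Theorem~\ref{Thm:OkaWeil} allows us to approximate the
remaining $a_\alpha$ on $B$ by maps $P_\alpha/q$, where the $P_\alpha$ are
polynomial maps and the common denominator $q$ has no zero on $B$. The
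polynomial map
\begin{equation*}
s'(x,t):=x+\sum_{1\leq\abs{\alpha}\leq d}q(x)^{\abs{\alpha}-1}P_\alpha(x)\,t^\alpha
\end{equation*}
then satisfies the required estimate.

Its derivative in $t$ at $t=0$ is the $n\times N$ matrix $P(x)$ with columns
$P_\alpha(x)$, $\abs{\alpha}=1$. The variety $S$ of $n\times N$ matrices of rank
less than $n$ has codimension $N-n+1=n+1$. Therefore the image of the map
$\C^n\times S\to\C^{n\times N}$, $(x,A)\mapsto A-P(x)$, has measure zero. We add
to $P$ a small constant matrix outside this image. This preserves the estimate
and makes $P(x)$ surjective for all $x\in\C^n$.
\end{proof}

\begin{thm}\label{Thm:Elliptic}
Let $X=\bigcup_jX_j$ be a long $\C^n$ such that $X_j$ is rationally convex in
$X_{j+1}\cong\C^n$ for every $j$. Then there are a holomorphic line bundle
$L\to X$ and an everywhere dominating spray $L^{\oplus2n}\to X$.
\end{thm}

\begin{proof}
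Fix a complete Riemannian distance on $X$. Choose compact sets $B_j\subset X_j$
with interiors $U_j$ such that $B_j\subset U_{j+1}$ and $\bigcup_jB_j=X$, and put
$B_0=B_{-1}=\emptyset$. We construct everywhere dominating sprays
$s_j\colon X_j\times\C^N\to X_j$ and functions $q_j\in\mathcal{O}(X_{j+1})$
without zeros on $B_j$. We start from $s_1(x,t)=x+(t_1,\dots,t_n)$, and we put
$K_0=\emptyset$ and $\eta_0=1$.

Suppose that $s_1,\dots,s_j$ and $q_1,\dots,q_{j-1}$ have been found. The maps
\begin{equation*}
U_i\times\C\to U_{i+1}\times\C,\quad(x,\tau)\mapsto\bigl(x,\tau/q_i(x)\bigr),
\qquad i<j,
\end{equation*}
glue these trivial bundles to a line bundle $L$ over $U_j$. We write $t^{(i)}$
for the fibre coordinate of $E:=L^{\oplus N}$ over $U_i$, and we regard $s_i$ as
a map $E|_{U_i}\to X$. Choose $\rho_j>0$ so large that the compact set
\begin{equation*}
K_j:=\bigl\{x\in B_{j-1},\ \abs{t^{(j)}}\leq\rho_j\bigr\}\subset E
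\end{equation*}
contains $K_{j-1}$ and the sets $\{x\in B_{i-1},\ \abs{t^{(i)}}\leq j\}$ for all
$i\leq j$. By the Cauchy estimates there is $0<\eta_j\leq\eta_{j-1}$ with the
following property: a holomorphic map from the interior of $K_j$ to $X$ which
sends $0_x$ to $x$ and stays within distance $\eta_j$ of $s_j$ dominates at every
point of $B_{j-2}$. Proposition~\ref{Prop:Step}, applied to
$\Omega=X_j\subset X_{j+1}$ and $B=B_j$, now yields $q_j$ and $s_{j+1}$ such that
\begin{equation*}
\dist(s_{j+1},s_j)<2^{-j}\eta_j\quad\text{on $K_j$.}
\end{equation*}

At the end of this induction $L$ is defined on all of $X$, and every compact
subset of $E$ lies in some $K_j$. Hence the $s_j$ converge locally uniformly to
a spray $s\colon E\to X$. We have $\dist(s,s_j)<\eta_j$ on $K_j$, so $s$
dominates on $B_{j-2}$ for every $j$.
\end{proof}

\begin{ex}
\begin{enumerate}
\item A Fatou--Bieberbach domain which is Runge in $\C^*\times\C^{n-1}$ is
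rationally convex, since the rational hull of a compact subset of
$\C^*\times\C^{n-1}$ is contained in its hull with respect to
$\C[z_1^{\pm1},z_2,\dots,z_n]$. The non-Runge domain of~\cite{W1} is of this
kind. Thus the non-Stein long $\C^2$ of~\cite{W2}, which is built from it, is
elliptic.
\item It is noted in the introduction of~\cite{BF} that the Fatou--Bieberbach
domains used there are rationally convex. Consequently, for every $n\geq2$ the
examples of that paper form a continuum of elliptic manifolds with no
non-constant plurisubharmonic function and no automorphism other than the
identity.
\end{enumerate}
\end{ex}

\section{An obstruction to the existence of dominating sprays}

Let $X$ be a complex manifold of dimension $n$ and let $(E^i,s^i)$ be a finite
family of local sprays which dominates at some point. The set of points where it
does not dominate is then a proper analytic subset. Our aim is to turn this
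family into a rigid geometric structure.

Let $J_r(x)$ be the space of $r$--jets of holomorphic curves
$\gamma\colon(\C,0)\to(X,x)$. In coordinates centred at $x$ we write
$\gamma(\tau)=a_1\tau+\dots+a_r\tau^r$ with $a_l\in\C^n$. Let
$\mathcal{P}_{r,m}(x)$ be the space of polynomials on $J_r(x)$ which are
homogeneous of weight $m$ when $a_l$ is given weight $l$. These spaces form the
bundle $\mathcal{P}_{r,m}$ of jet differentials of Green and Griffiths
(\cite{GG}). It is associated with the bundle of $r$--frames by a
finite-dimensional algebraic representation of $D^r$.

For $e\in E^i_x$ let $c^i_r(e)\in J_r(x)$ be the $r$--jet of the curve
$\tau\mapsto s^i(\tau e)$. Its coefficient $a_l$ is a homogeneous polynomial of
degree $l$ in $e$. We therefore have morphisms of holomorphic vector bundles
\begin{equation*}
\sigma^i_{r,m}\colon\mathcal{P}_{r,m}\to\Sym^m(E^i)^*,\quad P\mapsto P\circ c^i_r.
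\end{equation*}
By Baire's theorem there is a point $x_0\in X$ at which the family dominates and
at which each of these countably many morphisms attains its maximal rank.

Let $\Sigma^i_r\subset J_r(x_0)$ be the Zariski closure of $c^i_r(E^i_{x_0})$. It
is an irreducible variety whose ideal is $\bigoplus_m\ker\sigma^i_{r,m}(x_0)$.
The truncation $\Sigma^i_r\to\Sigma^i_{r-1}$ is dominant, and $\dim\Sigma^i_r$ is
at most the rank of $E^i$. So we can fix $r\geq2$ such that
\begin{equation}\label{Eqn:Dim}
\dim\Sigma^i_r=\dim\Sigma^i_{r-1}\quad\text{for all $i$.}
\end{equation}
Next we fix $m_0$ such that the ideals of the $\Sigma^i_r$ are generated in
weights at most $m_0$. Outside a proper analytic subset $A_0\not\ni x_0$ of $X$
the kernels of the $\sigma^i_{r,m}$ with $m\leq m_0$ are subbundles. Together
they define a holomorphic geometric structure $\varphi$ of order $r$ on
$X\setminus A_0$, for which $Z$ is a product of Grassmannians.

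Choose coordinates centred at $x_0$, so that $\varphi$ becomes a holomorphic map
with values in $Z$. A homogeneous polynomial map $H\colon\C^n\to\C^n$ of degree
$r$ is an element of the Lie algebra of $D^r$. We denote its infinitesimal action
at $z\in Z$ by $H\cdot z\in T_zZ$.

\begin{lem}\label{Lem:Symbol}
If $H\cdot\varphi(x_0)=0$, then $H$ vanishes on each of the subspaces $W^i_{x_0}$.
\end{lem}

\begin{proof}
As $r\geq2$, the one-parameter subgroup of $D^r$ generated by $H$ is
$\lambda\mapsto\id+\lambda H$. It fixes $\varphi(x_0)$, so by the choice of $m_0$
it preserves $\Sigma^i_r$. Its action on $J_r(x_0)$ is given by
\begin{equation*}
(a_1,\dots,a_{r-1},a_r)\mapsto\bigl(a_1,\dots,a_{r-1},a_r+\lambda H(a_1)\bigr).
\end{equation*}
The coefficient $a_1$ maps $\Sigma^i_r$ onto $W^i_{x_0}$. Suppose that $H$ does
not vanish identically on $W^i_{x_0}$. Then the fibre of
$\Sigma^i_r\to\Sigma^i_{r-1}$ through a general point contains a line through
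this point, which contradicts~\eqref{Eqn:Dim}.
\end{proof}

\begin{prop}\label{Prop:Rigid}
The structure $\varphi$ is rigid outside a proper analytic subset $A_1$ of
$X\setminus A_0$.
\end{prop}

\begin{proof}
Put $k:=nr$. Let $y\in X\setminus A_0$ and take coordinates centred at $y$. An
element of the kernel of $\Is^{r+k}_y\to\Is^{r+k-1}_y$ is the jet of a map
$f=\id+F$, where $F$ is homogeneous of degree $r+k$. We have
$(f_*\varphi)(f(x))=g_x\,\varphi(x)$, where $g_x\in D^r$ is the $r$--jet of
\begin{equation*}
v\mapsto f(x+v)-f(x)=v+\sum_{l\geq1}\frac{1}{l!}\,d^lF_x(v,\dots,v).
\end{equation*}
The $l$--th term of the sum is homogeneous of degree $r+k-l$ in $x$. Modulo
$O(\abs{x}^{k+1})$ we therefore have $f(x)=x$ and $g_x=\id+H_x$, where
\begin{equation*}
H_x(v):=\frac{1}{r!}\,d^rF_x(v,\dots,v)
\end{equation*}
is homogeneous of degree $k$ in $x$. In a chart of $Z$ this gives
\begin{equation*}
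(f_*\varphi)(x)=\varphi(x)+H_x\cdot\varphi(y)+O(\abs{x}^{k+1}).
\end{equation*}
Hence $f$ preserves the $k$--jet of $\varphi$ at $y$ if and only if
\begin{equation}\label{Eqn:Kernel}
H_x\cdot\varphi(y)=0\quad\text{for all $x\in\C^n$.}
\end{equation}
This is a linear system for $F$, and it depends holomorphically on $y$ if we use
the translates of a fixed chart. So the set $A_1$ of points $y$ at which it has a
non-zero solution is analytic, and $\varphi$ is rigid outside $A_1$.

It remains to check that $x_0\notin A_1$. Since the family dominates at $x_0$, we
may assume that each coordinate axis lies in one of the $W^i_{x_0}$. If $F$
solves~\eqref{Eqn:Kernel} for $y=x_0$, then every $H_x$ vanishes on the axes by
Lemma~\ref{Lem:Symbol}. This means that $\partial^rF/\partial x_l^r=0$ for
$l=1,\dots,n$. Every monomial of $F$ thus has degree at most $n(r-1)<r+k$, and
so $F=0$.
\end{proof}

The last step of the following proof adapts an argument which Dumitrescu uses
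in~\cite{Du} for compact manifolds with a volume form.

\begin{thm}\label{Thm:Obstruction}
Let $X$ be a simply connected complex manifold. If some finite family of local
sprays on $X$ dominates at some point, then $X$ contains a hypersurface.
\end{thm}

\begin{proof}
Suppose that $X$ contains no hypersurface. Then any proper analytic subset $A$
has codimension at least two. Consequently $X\setminus A$ is again simply
connected and, by the Remmert--Stein theorem, contains no hypersurface. We apply
this observation twice, to $A_0$ and to $A_1$. By Proposition~\ref{Prop:Rigid} we
obtain a simply connected manifold $M$ which carries a rigid holomorphic
geometric structure and contains no hypersurface. A meromorphic function on $M$
has no poles, and it is constant since otherwise its level sets would be
hypersurfaces.

By Theorem~\ref{Thm:Rigid} there are holomorphic vector fields $V_1,\dots,V_n$ on
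$M$ which are linearly independent at some point. The zero set of
$V_1\wedge\dots\wedge V_n$ cannot be a hypersurface, so it is empty. Thus
$[V_a,V_b]=\sum_lc_{ab}^lV_l$ with holomorphic, hence constant, coefficients
$c_{ab}^l$. The dual coframe is then a $1$--form with values in an
$n$--dimensional complex Lie algebra, and it satisfies the Maurer--Cartan
equation. By Ado's theorem this Lie algebra embeds in some $\mathfrak{gl}(d,\C)$.
Since $M$ is simply connected, the form integrates to a holomorphic immersion
$M\to{\rm GL}(d,\C)$. This is impossible, as all holomorphic functions on $M$ are
constant.
\end{proof}

\section{A non-elliptic long $\C^n$}

We begin with the affine quadric
\begin{equation*}
Q:=\bigl\{(x,y,z)\in\C^3;\ xy=z^2-1\bigr\}\cong{\rm SL}(2,\C)/\C^*.
\end{equation*}
It is a bundle of affine lines over $\mathbb{P}_1$, and the complement of one
fibre is a copy of $\C^2$. Explicitly, the map
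\begin{equation*}
\chi\colon\C^2\to Q,\quad\chi(u,v):=\bigl(u,\,v(2+uv),\,1+uv\bigr),
\end{equation*}
is injective, and its image is the complement of the line $\{x=0,\ z=-1\}$. We
combine this with a classical winding number argument (compare~\cite{Sto}).

\begin{lem}\label{Lem:Quadric}
For $n\geq3$ there is a Fatou--Bieberbach domain in $\C^n$ which is not
rationally convex.
\end{lem}

\begin{proof}
The submanifold $Q\subset\C^3\subset\C^n$ is a smooth complete intersection, so
its normal bundle is trivial. Theorem~\ref{Thm:Tube} gives an injective
holomorphic map $T\colon Q\times\C^{n-2}\to\C^n$. Put
$\iota:=T\circ(\chi\times\id)$ and $\Omega:=\iota(\C^n)$. The holomorphic curve
$g(\zeta):=T\bigl((\zeta,0,-1),0\bigr)$ satisfies $g(\zeta)\in\Omega$ for
$\zeta\neq0$, while $g(0)\notin\Omega$.

Choose a closed ball $K\subset\C^n$ with $g(\partial\Delta)\subset\iota(K)$. A
polynomial $P$ without zeros on the contractible set $\iota(K)$ has a continuous
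logarithm there. By the argument principle $P\circ g$ has no zero in $\Delta$.
This shows that $g(0)\in R(\iota(K))$.
\end{proof}

From now on let $n\geq2$, and let $\iota\colon\C^n\to\C^n$ be any injective
holomorphic map whose image $\Omega$ is not rationally convex.

\begin{lem}\label{Lem:Balls}
There are disjoint closed balls $K,V\subset\C^n$ of positive radius such that
$\iota(V)\subset R(\iota(K))$.
\end{lem}

\begin{proof}
Choose a closed ball $K_0$ such that $R_0:=R(\iota(K_0))$ is not contained in
$\Omega$, and let $K$ be a larger concentric ball.

The set $R_0$ is connected. Otherwise it is the disjoint union of compact sets
$R'\supset\iota(K_0)$ and $R''\neq\emptyset$. Theorem~\ref{Thm:OkaWeil} then
gives a function $f=P/q$ which is close to $0$ on $R'$ and close to $1$ on $R''$.
For $w\in R''$ the polynomial $P-f(w)q$ vanishes at $w$ and has no zero on
$\iota(K_0)$, which is a contradiction.

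It follows that $R_0$ contains a point $\iota(y)$ with $y\notin K$. Indeed, if it
did not, then $R_0\cap\Omega=R_0\cap\iota(K)$ would be a non-empty proper subset
of $R_0$ which is both open and closed. For all small $w\in\C^n$ we have
$\iota(K_0)+w\subset\iota(K)$, and hence $R_0+w\subset R(\iota(K))$. So we may
take for $V$ a small ball centred at $y$.
\end{proof}

The next lemma is an analogue for rational hulls of Lemma~3.1 in~\cite{BF}.

\begin{lem}\label{Lem:Move}
Let $U\subset\C^n$ be a non-empty open set and let $\delta$ be a holomorphic
embedding of a neighbourhood of $\cD$ into $\C^n$. Then there are a polynomial
map $\delta'$, arbitrarily close to $\delta$ on $\cD$, and an injective
holomorphic map $\psi\colon\C^n\to\C^n$ such that every hypersurface in $\C^n$
which meets $\psi(\delta'(\cD))$ meets $\psi(U)$.
\end{lem}

\begin{proof}
We approximate $\delta$ on a slightly larger disc by a polynomial map $\delta'$
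which is still an embedding near $\cD$. After adding small terms of high degree
we may assume that Lemma~\ref{Lem:Disc} applies to $\delta'$. Let $K$ and $V$ be
as in Lemma~\ref{Lem:Balls}. It is enough to find $\Theta\in\Aut(\C^n)$ with
\begin{equation}\label{Eqn:Theta}
\Theta(\delta'(\cD))\subset V\quad\text{and}\quad K\subset\Theta(U).
\end{equation}
Indeed, for $\psi:=\iota\circ\Theta$ we then have
$\psi(\delta'(\cD))\subset R(\iota(K))$ and $\iota(K)\subset\psi(U)$, and the
claim follows from~\eqref{Eqn:Hull}.

Pick $p\in U\setminus\delta'(\cD)$. The normal bundle of an embedded disc is
trivial. So $\delta'$ extends to an injective holomorphic map $h$ on a convex
neighbourhood of $\cD\times\{0\}$ in $\C^n$, and we may assume that the closure of
the image of $h$ omits $p$. For $0<t\leq1$ define $\Phi_t$ by
$\Phi_t(h(w))=h(tw)$ on this image and by $\Phi_t=\id$ near $p$. Then
$\Phi_1=\id$, and the sets
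\begin{equation*}
\Phi_t\bigl(\delta'(\cD)\cup\{p\}\bigr)=\delta'(t\cD)\cup\{p\}
\end{equation*}
are polynomially convex by Lemma~\ref{Lem:Disc}. We let $t$ decrease to a small
value and apply Theorem~\ref{Thm:AL}. This gives $\Psi\in\Aut(\C^n)$ and a closed
ball $C_2$ with $\Psi(\delta'(\cD))\subset C_2$ and $\Psi(p)\notin C_2$. Let
$C_1\subset\Psi(U)$ be a closed ball centred at $\Psi(p)$ and disjoint from $C_2$.

Let $K'$ be a closed ball which contains $K$ in its interior and is disjoint from
$V$. We shrink $C_1$ and $C_2$, translate them to the centres of $K'$ and $V$
while keeping them disjoint, and then dilate the first one onto $K'$. The union
of two disjoint closed balls is polynomially convex, so Theorem~\ref{Thm:AL}
applies to this isotopy. If $\Xi\in\Aut(\C^n)$ is close enough to its final map
on $C_1\cup C_2$, then $\Xi(C_2)\subset V$ and, by the invariance of the degree,
$K\subset\Xi(C_1)$. Thus $\Theta:=\Xi\circ\Psi$ satisfies~\eqref{Eqn:Theta}.
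\end{proof}

\begin{prop}\label{Prop:Example}
If $\C^n$ contains a Fatou--Bieberbach domain which is not rationally convex,
then there is a long $\C^n$ on which no finite family of local sprays dominates
at any point.
\end{prop}

\begin{proof}
Let $X_1,X_2,\dots$ be copies of $\C^n$. Consider the triples $(i,U,\delta)$ in
which $U\subset X_i$ is an open ball with rational centre and radius, and
$\delta\colon\C\to X_i$ is a non-constant affine map whose coefficients have
rational real and imaginary parts. There are countably many of them. We arrange
them in a sequence in which each triple occurs infinitely often and whose $j$--th
term satisfies $i\leq j$.

Suppose that embeddings $X_1\subset\dots\subset X_j$ have been chosen, and let
$(i,U,\delta)$ be the $j$--th triple. We apply Lemma~\ref{Lem:Move} to $U$ and
$\delta$ in $X_j$, and we use the resulting map $\psi$ to embed $X_j$ in
$X_{j+1}$. We take the approximation $\delta_j:=\delta'$ so close that
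$\delta_j(\cD)\subset X_i$ and that $\abs{\delta_j-\delta}<1/j$ on $\cD$ in the
coordinates of $X_i$. In this way
\begin{equation}\label{Eqn:Stage}
\text{every hypersurface in $X_{j+1}$ which meets $\delta_j(\cD)$ meets $U$.}
\end{equation}
The union $X:=\bigcup_jX_j$ is a long $\C^n$. In particular, it is simply
connected.

Suppose that a finite family of local sprays on $X$ dominates at some point. By
Theorem~\ref{Thm:Obstruction} there is a hypersurface $Y\subset X$. Choose $i$
such that $Y$ meets $X_i$, and write $Y\cap X_i=\{f=0\}$ with
$f\in\mathcal{O}(X_i)$. There is a triple $(i,U,\delta)$ such that
$U\cap Y=\emptyset$ and such that $f\circ\delta$ has a zero in $\Delta$ but none
on $\partial\Delta$, since the latter condition defines a non-empty open set of
affine maps. This triple is the $j$--th one for arbitrarily large $j$. For such
$j$ Rouch\'e's theorem shows that $Y$ meets $\delta_j(\cD)$. By~\eqref{Eqn:Stage}
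it then meets $U$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
Part~(1) is Theorem~\ref{Thm:Elliptic}. Part~(2) follows from
Lemma~\ref{Lem:Quadric} and Proposition~\ref{Prop:Example}. If every
Fatou--Bieberbach domain in $\C^2$ is rationally convex, then every long $\C^2$
is elliptic by~(1). Otherwise Proposition~\ref{Prop:Example} gives a long $\C^2$
which is not elliptic. This proves~(3).
\end{proof}

\begin{rem}
The hypothesis $n\geq3$ enters only through Lemma~\ref{Lem:Quadric}. Its proof
does not carry over to $n=2$: the quadric $Q$ contains a sphere of
self-intersection $-2$, so it is not biholomorphic to a domain in $\C^2$.
\end{rem}

\end{document}
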